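\documentclass[oneside]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Lie}{{\mathcal L}}

\begin{document}

\title[SUBANALYTIC LEVI-FLAT HYPERSURFACES]
{RESOLUTION OF SUBANALYTIC \\ LEVI-FLAT HYPERSURFACES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a subanalytic Levi-flat hypersurface, in any dimension, is a proper holomorphic image of a hypersurface with monomial singularities if and only if it has no free boundary. Without this condition the Levi foliation still extends holomorphically on suitable charts. This answers a question of Brunella.
\end{abstract}

\maketitle

\section{Introduction}

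Let $X$ be a complex manifold of dimension $n\ge 2$. A smooth real analytic hypersurface of $X$ is {\bf Levi-flat} when it carries a foliation by complex hypersurfaces, the {\bf Levi foliation}. It is then locally equivalent to $\{\Im z_1=0\}$ (E. Cartan), so the Levi foliation has a unique holomorphic extension to a neighbourhood. Below, a foliation on a complex manifold is always holomorphic, of codimension one, and possibly singular.

The study of singular real analytic Levi-flat hypersurfaces goes back to Burns and Gong \cite{BG}. Brunella \cite{Br} proved that the closure of the regular part of such a hypersurface is a proper holomorphic image of a piece of another one, which is tangent to a foliation. He proposed to go on to a resolution of singularities by means of the theorems of Seidenberg and Cano \cite{Ca}, which require $n\le 3$. He also asked for a subanalytic version of his theorem.

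The subanalytic class is the natural one for this problem. It is stable under proper maps, and it contains the closures of regular parts, which need not be real analytic. But a subanalytic set has no equation to complexify, hence no Segre varieties, and the later work on singularities, first integrals and webs \cite{CL,Le,SS} depends on such an equation. The one exception we know is \cite[Theorem 1.2]{SS}, on families of complex hypersurfaces given by a Laurent polynomial in a parameter on the circle. Here we answer Brunella's question, and obtain the resolution in every dimension.

For a closed subanalytic set $M\subset X$, let $M_{reg}$ be the set of points near which $M$ is a smooth real analytic hypersurface. We call $M$ a {\bf subanalytic Levi-flat hypersurface} if $M_{reg}$ is Levi-flat and dense in $M$. We say that $M$ has a {\bf free boundary} if there are a germ $H$ of smooth real analytic Levi-flat hypersurface, and a smooth real analytic hypersurface $B\subset H$ transverse to its leaves, such that one side of $B$ in $H$ lies in $M$, while the other side meets $M$ in a nowhere dense set. Thus some leaves stop along $B$, although they could be continued.

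\begin{example}\label{ex1}{\rm
By the identity principle, the closure of the regular part of a real analytic Levi-flat hypersurface has no free boundary. Nor has $M$ if $M\setminus M_{reg}$ lies in the union of a complex hypersurface and a subanalytic set of dimension at most $2n-3$, because a general point of $B$ avoids both. This covers Brunella's family $\bigcup_{|t|=1}\{z_2=tz_1+\varphi(t)z_1^2\}$ near the origin, for every real analytic $\varphi$.}
\end{example}

\begin{example}\label{ex2}{\rm
The set $\{(r_1e^{i\theta},r_2e^{i\sqrt2\theta}) : r_1,r_2\ge0,\ |\theta|\le1\}$ is a subanalytic Levi-flat hypersurface, with leaves in $z_2=cz_1^{\sqrt2}$. It has a free boundary along $\theta=\pm1$. The continuations of its leaves are dense in $\C^2$, so by Lemma \ref{sat} below it is not contained in any hypersurface without free boundary.}
\end{example}

A free boundary is the only obstruction to a resolution. Call a holomorphic map {\bf dominant} if it is a local biholomorphism on a dense set.

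\begin{theorem}\label{main}
Let $M\subset X$ be a subanalytic Levi-flat hypersurface without free boundary, and let $X_0\Subset X$ be open. Then there exist a complex manifold $Y$, a dominant map $\pi:Y\to X_0$, a foliation $\F$ on $Y$ and a closed set $N\subset Y$ such that:
\begin{enumerate}
\item[(i)] $\pi|_N:N\to M\cap X_0$ is proper and surjective;
\item[(ii)] $\pi$ maps a dense open subset of $N$ isomorphically onto $M_{reg}\cap X_0$;
\item[(iii)] in suitable coordinates around any point of $N$, the foliation $\F$ has a monomial first integral $f=z_1^{a_1}\cdots z_n^{a_n}$, $a_j\ge0$, and $N=f^{-1}(\gamma)$, where $\gamma\subset\C$ is a finite union of real analytic arcs issuing from $0$.
\end{enumerate}
Conversely, if $N$ satisfies {\rm (iii)} and $\pi$ is dominant and proper on $N$, then $\pi(N)$ is a subanalytic Levi-flat hypersurface without free boundary.
\end{theorem}

The first integrals really live upstairs: in Example \ref{ex3} the Levi leaves are Zariski dense in every neighbourhood of a point. When there is a free boundary, a weaker statement survives.

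\begin{theorem}\label{ext}
Let $M\subset X$ be any subanalytic Levi-flat hypersurface, and $L\subset X$ a compact set. There are finitely many dominant maps $\pi_i:Y_i\to X$, foliations $\F_i$ on $Y_i$, and closed subanalytic Levi-flat hypersurfaces $N_i\subset Y_i$ tangent to $\F_i$, such that $\pi_i(N_i)\subset M$ and the images of suitable compact subsets of the $N_i$ cover $M\cap L$.
\end{theorem}

We prove Theorem \ref{ext} in Section 2, by slicing a complexified uniformization of $M$. In Section 3 we make the singularities of the foliations $\F_i$ elementary. In Section 4 we show that an elementary singularity on the hypersurface has a monomial first integral, since otherwise a logarithm or an irrational power would be subanalytic. In Section 5 we glue these local data. There we follow Brunella's idea of lifting $M$ to a bundle over $X$, with jets of high order in place of tangent hyperplanes.

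\section{Extending the Levi foliation}

We use the basic theory of subanalytic sets \cite{BM,DM}: uniformization, stratification, curve selection, uniform finiteness for fibres, and stability of bounded families under first order definitions. An {\bf arc} is a germ of real analytic map on $[0,\varepsilon)$. It extends to a holomorphic germ, its complexification.

A {\bf model} is a dominant map $\pi:Y\to X$ together with a foliation $\F$ on $Y$. Let $N_Y^0$ be the set of points $y$ such that $\pi$ is a local biholomorphism at $y$, $\pi(y)\in M_{reg}$, and $\F$ extends the Levi foliation of $\pi^{-1}(M)$ near $y$. Its closure $N_Y$ is subanalytic, and $\pi(N_Y)\subset M$. If $\sigma:V\to Y$ is dominant, then $V$ is a model for $\sigma^*\F$ and $\sigma(N_V)\subset N_Y$, with equality when $\sigma$ is proper and surjective.

\begin{proof}[Proof of Theorem \ref{ext}]
As in \cite{Br}, lift $M_{reg}$ to $M'\subset PT^*X$ by its complex tangent hyperplanes. Locally, $M'$ is a real hypersurface in a unique complex $n$-manifold, the graph of the extended Levi foliation. The set $\overline{M'}$ is subanalytic, so it is the image of a proper real analytic map, generically an immersion, from a manifold of dimension $2n-1$. Near any point of the source, this map extends to a holomorphic map $g:W\to PT^*X$ on a ball $W\subset\C^{2n-1}$. The generic rank of $g$ is $n$.

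Take concentric balls $W'\Subset W''\Subset W$. For $w\in W'$ of rank $n$, let $F_w$ be the irreducible component through $w$ of the fibre of $g$. It has dimension $n-1$. The number of isolated points in which a fibre meets an affine subspace, within a compact set, is uniformly bounded. By Crofton's formula, the $F_w$ have locally bounded volume.

Let $\Lambda_1,\Lambda_2,\dots$ be a dense sequence of affine $n$-planes. We claim that, for some $j$, every $F_w$ meets $\Lambda_1\cup\dots\cup\Lambda_j$ inside $W''$. Otherwise, by Bishop's theorem \cite{Ch}, a sequence of counterexamples converges to an analytic set of pure dimension $n-1$ which meets $\overline{W'}$. Some $\Lambda_i$ meets this limit at an isolated point of $W''$, and then it meets the nearby terms of the sequence, a contradiction. By density,
$$g(\overline{W'})\subset\bigcup_{i\le j}g(\Lambda_i\cap\overline{W''}).$$

We thus get finitely many holomorphic maps $g_i:Y_i\to PT^*X$ from $n$-dimensional balls, and compact subanalytic sets $L_i\subset Y_i$, whose images cover $\overline{M'}$ over a neighbourhood of $L$. Let $\pi_i:Y_i\to X$ be the projections of the $g_i$. Their critical values on $L_i$ form a set of real dimension at most $2n-2$. Hence a general point of $M$ near $L$ is the image of a point $y\in L_i$ at which $\pi_i$ is a local biholomorphism and $g_i^{-1}(M')$ is a real hypersurface. Near $y$, the image of $g_i$ is the graph of the extended Levi foliation. So the contact structure of $PT^*X$ pulls back to an integrable distribution near $y$, and therefore to a foliation $\F_i$ on $Y_i$, with $y\in N_{Y_i}$. We keep the indices $i$ which occur in this way. The compact sets $L_i\cap N_{Y_i}$ have the required property.
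\end{proof}

From now on $M$ has no free boundary.

\begin{lemma}\label{sat}
For every model $Y$, the set $N_Y$ is a union of plaques in each flow box. If $\F$ has the first integral $f=z^a$, with coprime exponents $a_j\ge0$, and $0\in N_Y$, then $N_Y$ has the form {\rm (iii)} near $0$.
\end{lemma}

\begin{proof}
Let $t$ be the transverse coordinate of a relatively compact flow box. It has rank one on $N_Y^0$, so $t(N_Y)$ is a subanalytic curve. Let $H$ be the preimage of a smooth open interval of this curve, and let $B$ be a $(2n-2)$-dimensional stratum of the frontier in $H$ of the closure of $N_Y^0\cap H$. Suppose that $t$ is not constant on $B$. At a general point, $B$ is transverse to the plaques and $\pi$ is a local biholomorphism. One side of $B$ lies in $\pi^{-1}(M)$. The other side meets $\pi^{-1}(M)$ in a nowhere dense set, since any open piece of $H$ contained in $\pi^{-1}(M)$ meets $N_Y^0$. This is a free boundary. So $t$ is constant on each $B$. Strata of smaller dimension do not disconnect $H$, and the first assertion follows.

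The nonzero levels of $z^a$ in a polydisc are connected. Hence $N_Y\setminus\{f=0\}$ is the preimage of a subanalytic curve. Take closures and use that $f$ is open.
\end{proof}

\section{Elementary singularities}

Consider coordinates $(x,y)$ centred at a point $p$, and the divisor $D=\{x_1\cdots x_r=0\}$. A foliation has a {\bf generator}
$$\omega=\sum a_i\,d\log x_i+\sum b_j\,dy_j$$
whose coefficients have no common factor. The $a_i$ are its residues. We say that $\omega$ is {\bf elementary} at $p$ if some coefficient is a unit, or if some $a_i|_{x=0}$ has nonzero differential at $p$. These are essentially Cano's pre-simple points \cite{Ca}. The {\bf reduction} $\bar\omega$ is obtained by setting $x=0$ in the coefficients. Its {\bf order} is computed by giving degree one to $y_j$ and $dy_j$, and degree zero to $d\log x_i$.

\begin{proposition}\label{elem}
For a germ of foliation on $(\C^n,0)$ there is a projective, surjective, dominant map $\sigma:V\to(\C^n,0)$, with $V$ smooth, with the following property. At each $v\in\sigma^{-1}(0)$ it factors through dominant germs $(V,v)\to(W,p)\to(\C^n,0)$, where $W$ is smooth and the foliation induced on $W$ is elementary at $p$.
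\end{proposition}

Cano and Fern\'andez-Duque \cite{CF} proved a local uniformization of this kind for algebraic foliations, along rational valuations of rank one. We need analytic germs and all valuations, so we give a direct proof. Its use of optimal weights comes from the weighted resolution of varieties \cite{ATW,Mc}.

Let $\mathcal O=\C\{z_1,\dots,z_n\}$, let $K$ be an algebraic closure of its fraction field, and let $\nu$ be a valuation of $K$ which is nonnegative on $\mathcal O$. Its value group $\Gamma$ is a finite dimensional $\Q$-vector space. Its residue field $k$ is algebraically closed, of finite transcendence degree over the residue field of its centre. Take a regular $\mathcal O$-subalgebra of finite type of the valuation ring, and let $A\subset K$ be its strict henselization at the centre of $\nu$. We call $A$ a {\bf chart} if it has residue field $k$, and is given a regular system of parameters $(x,y)$ such that the $\nu(x_i)$ form a basis of $\Gamma$. We fix compatible roots of the $x_i$, and write $x^e$ for the monomial of value $e\in\Gamma$.

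The analytic (universally finite) differentials of $A$ have a basis $dx_i,dy_j,dt_l$; see \cite{Ku}. The dual derivations commute. They identify $\hat A$ with $k[[x,y]]$, where $dk\subset\sum k\,dt_l$. A generator now has extra terms in the $dt_l$, to which we give degree zero. The definitions above are unchanged.

Two operations produce new charts, and can also be performed formally.
\begin{enumerate}
\item[(a)] Replace the $x_i$ by monomials of positive value, in which the old ones are monomials. By Perron's algorithm, any finite set of $x^e$ with $e>0$ can be made regular in this way.
\item[(b)] Substitute $y_j=x^{e_j}y_j'$, where $x^{e_j}$ is regular and $\nu(y_j)\ge e_j$. The new formal coordinates are $y'_j-c_j$, with $c_j\in k$.
\end{enumerate}

\begin{lemma}\label{deg}
A generator is elementary if and only if its reduction has order at most one. If it is elementary at a point $p$ of a complex manifold, and its coefficients vanish at $p$, then in suitable formal coordinates $y$
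$$\omega=b\,dy_1+y_1\theta .$$
Here $b|_{y_1=0}$ is a nonconstant monomial in $x$ times a unit, and the residues $\lambda_i$ of $\theta$ at $p$ satisfy $\sum m_i\lambda_i\ne0$ whenever all $m_i>0$.
\end{lemma}

\begin{proof}
Only the case where $\bar\omega$ has order one and all coefficients vanish at the origin needs an argument. Give degree two to the $x_i$. The lowest part of $\omega$ is $\sum y_j\alpha_j$, with $\alpha_j$ in the $k$-span of the $d\log x_i$ and $dt_l$. Integrability gives $\alpha_i\wedge\alpha_j=0$, so we may assume that this part is $y_1\alpha$. Write $\omega=b\,dy_1+\beta$, and let $d'$ be the differential at fixed $y_1$. Integrability gives
\begin{equation}\label{int}
b\,d'\beta+(\partial_{y_1}\beta-d'b)\wedge\beta=0 .
\end{equation}
If $\beta_q$ is the lowest part of $\beta|_{y_1=0}$, then $q\ge2$ and $\alpha\wedge\beta_q=0$. So $\beta_q=\phi\alpha$, and replacing $y_1$ by $y_1+\phi$ removes it. In the limit $\beta=y_1\theta$. As there is no common factor, $b_0=b|_{y_1=0}$ is not zero. By \eqref{int},
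\begin{equation}\label{int2}
b_0\,d\theta=db_0\wedge\theta\quad\text{on } y_1=0 .
\end{equation}
The lowest part $b_q$ of $b_0$ has degree $q\geq1$, and $b_q\,d\alpha=db_q\wedge\alpha$. If the residue vector $\lambda$ of $\alpha$ were zero, contraction with the Euler field of the grading would give $qb_q\alpha=0$. So $\lambda\neq0$, and $\omega$ is elementary.

At a point of a manifold $d\alpha=0$, so $db_q\wedge\alpha=0$. Hence $\lambda$ is proportional to a nonzero vector of $\mathbb N^r$, and $\sum m_i\lambda_i\ne0$. Thus $\theta$ has a nonzero residue on every formal curve not contained in $D$. By \eqref{int2}, any component of $\{b_0=0\}$ outside $D$ would be invariant by $\theta$. So there is none.
\end{proof}

Let $T\ne0$ be a form with coefficients in $k[[y]]$, of positive order. Choose coordinates $y$ and rational numbers $w_1\ge\dots\ge w_d\ge0$. Give weight $w_j$ to $y_j$ and $dy_j$, and weight zero to $k$ and to the other basic forms. The system $(y,w)$ is {\bf admissible} if all terms of $T$ have weight at least $1$. Let $T_0$ be the part of weight $1$. Let $T_0^u$ be obtained from $T_0$ by setting to zero the variables of weight less than $u$, and their differentials. An admissible system is {\bf optimal} if, for each positive weight $u$, no homogeneous change of variables makes $T_0^u$ independent of a variable of weight $u$ and of its differential.

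An automorphism $y_j\mapsto y_j+\phi_j$ is {\bf lowering} if all monomials of $\phi_j$ have weight less than $w_j$. These automorphisms form a group, which contains the translations in the variables of positive weight. They act on forms of bounded weight and preserve the part of highest weight. We order weight vectors lexicographically.

\begin{lemma}\label{wt}
{\rm (1)} Optimal systems exist. Every nonempty set of optimal weight vectors has a maximum.

{\rm (2)} For an optimal system, no nonzero homogeneous vector field $\xi=\sum\xi_j\partial_{y_j}$ of negative weight satisfies $i_\xi T_0=i_\xi dT_0=0$.

{\rm (3)} For an optimal system, let $T'=T_0+(\text{terms of weight}<1)$. Let $c$ be a point with $c_j=0$ whenever $w_j=0$. If $T'$ has an admissible system $(y',w')$ at $c$ with $w'\le w$, then $\Phi^*T'=T_0$ for a lowering $\Phi$ with $\Phi(0)=c$.
\end{lemma}

\begin{proof}
(1) Start with all weights equal to the inverse of the order. Suppose that the optimality condition holds for all weights above the smallest one, $u>0$. After a homogeneous change, $T_0$ involves as few variables of weight $u$ as possible. Decrease together the weights of the remaining variables of weight $u$, as far as admissibility permits, and repeat. Each new positive weight has the form $(1-\sum\alpha_jw_j)/q$, where the $w_j$ are larger weights and $\alpha_j,q\in\mathbb N$.

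If the process is infinite, then eventually the same variables are treated at each step, and their weight tends to $0$. The changes can then be taken of the form $y_j\mapsto y_j+\phi_j$, with $\phi_j$ in the ideal of these variables. By homogeneity the order of $\phi_j$ tends to infinity. So the changes converge, and in the limit these variables can be given weight $0$.

In any optimal system the positive weights have the form just described. Once the larger weights are fixed, such numbers accumulate only at $0$. So there is no strictly increasing sequence of optimal weight vectors.

(2) Let $u\ge 0$ be the largest weight for which $T_0^u$ admits such a field $\xi$, in the variables of weight at least $u$. If $\xi$ has a component along a variable of weight $u$, this component is constant. A homogeneous change then turns $\xi$ into $\partial_{y_j}$, against optimality. Otherwise, expand $\xi$ in the variables of weight $u$. The two conditions are linear over functions, so the coefficient of a monomial of lowest degree is such a field for the next larger weight. This contradicts the choice of $u$.

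(3) After a translation, $c=0$. Write $w\vee u$ for the vector with entries $\max(w_j,u)$. We prove, by descending induction on $u\in\{w_1,\dots,w_d,0\}$, that $w'\vee u=w\vee u$ and that, after a lowering automorphism fixing $0$, the coordinates $y$ and $y'$ define the same filtration for these weights. This is clear for $u=w_1$. Assume it for $u>0$, and let $u_*<u$ be the next value.

The part of weight $1$ of $T'$ for this filtration involves only the $y'_j$ with $w'_j\ge u$. Its restriction to the variables $y_j$ with $w_j\ge u$ is $T_0^u$. By optimality, the linear parts of the $y_j'$ with $w'_j=u$ restrict to a spanning set of linear forms in the $y_j$ with $w_j=u$. Since $w'\le w$, we get $w'\vee u_*=w\vee u_*$.

It also follows that, for $w_j\ge u$, some linear combination $\eta_j$ of the $y_i'$ with $w_i\ge w_j$ has linear part $y_j$ plus variables of smaller weight. Put $\eta_j=y_j$ for the other $j$, and use the weights $w\vee u_*$. Subtract from $\eta_j$, degree by degree, multiples of monomials $\eta^\alpha$ of weight at least $w_j$. For $w_j\ge u$ this gives
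$$\tilde y_j=y_j+(\text{monomials of weight}<w_j).$$
Together with the other $y_j$, these coordinates define the same filtration as $y'$, and $y\mapsto\tilde y$ is lowering. This completes the induction. At $u=0$, all terms of $T'$ have weight both at least and at most $1$, so $T'=T_0$.
\end{proof}

The next lemma is formal. Let $R=k[[x,y]]$, with a continuous local homomorphism to a complete algebraically closed field $\mathbb K$. We assume that $\mathbb K$ has a valuation $v$ of rank one with residue field $k$, and that the $v(x_i)$ form a basis of its value group. Operations (a) and (b) are performed with respect to $v$. Besides $d\log x_i,dy_j,dt_l$, we allow further closed basic forms $\tau_i$ of degree zero.

\begin{lemma}\label{game}
Let $\omega$ be an integrable form over $R$. Let $J$ be the ideal generated by the coefficients of $\omega$, and by the coefficients of $da'_i$, where $a_i'$ is the coefficient of $\tau_i$. Suppose that $v(J)<\infty$. Then finitely many operations {\rm (a)}, {\rm (b)}, formal changes of the $y$ and divisions by monomials lead to a form whose reduction has order at most one.
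\end{lemma}

\begin{proof}
The operations preserve the hypothesis: they are invertible on forms up to monomials, and they transform the $a_i'$ as functions. By (a) and a division we can make $\bar\omega\ne0$. Assume that every nonzero reduction which can be reached has order at least two. Choose one of them, $T$, and an optimal system for it, with $w$ maximal. Then $w_1\le1/2$.

Write $\omega=\sum x^e\omega_{e,h}$, with $\omega_{e,h}$ independent of $x$ and homogeneous of weight $h$. Suppose that $h<1$ and $x^e\omega_{e,h}=\Lie_{x^e\xi}T_0$ for a field $\xi$ of weight $h-1$. The change $y\mapsto y-x^e\xi$ removes this term, and otherwise affects only terms with lexicographically larger $(e,h)$. These changes converge $x$-adically. So we may assume:
\begin{equation}\label{prep}
\text{no nonzero term $x^e\omega_{e,h}$ with $h<1$ is of the form $\Lie_{x^e\xi}T_0$.}
\end{equation}

Let $\delta$ be the minimum of the values $e/(1-h)$, for $h<1$ and $\omega_{e,h}\ne0$, and of the values $v(y_j)/w_j$, for $w_j>0$. If $\delta=\infty$, all terms have weight at least $1$. As $w_1\le1/2$, the ideal $J$ then lies in the ideal of the variables of positive weight, which have infinite value. This is excluded, so $\delta$ is finite. Put
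$$\Omega=T_0+\sum_{h<1}x^{(1-h)\delta}\omega_{(1-h)\delta,h}.$$
Make the substitution $s:y_j=x^{w_j\delta}y_j'$ and divide by $x^\delta$. This is possible after one operation (a), since by Dickson's lemma it imposes only finitely many conditions. The new reduction is $x^{-\delta}s^*\Omega$, expanded at a point $c$. Its part of highest weight is
$$T_0^*=T_0+(i_ET_0)\,d\log x^\delta,\qquad E=\sum w_jy_j\partial_{y_j},$$
which satisfies the optimality condition because $T_0$ does.

By the maximality of $w$ and Lemma \ref{wt}(3), a lowering $\Phi$ with $\Phi(0)=c$ transforms the new reduction into $T_0^*$. By the choice of $\delta$, either $c\ne0$ or $\Omega\ne T_0$, so $\Phi$ is not the identity. Its conjugate by $s$ transforms $\Omega$ into $T_0$, and has the form
$$y\mapsto y+x^{\mu\delta}\xi(y)+(\text{higher powers of }x^\delta),$$
where $\xi\ne0$ has weight $-\mu<0$. Compare the lowest powers of $x^\delta$. By \eqref{prep}, the field $\zeta=x^{\mu\delta}\xi$ must satisfy $\Lie_\zeta T_0=0$.

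By Lemma \ref{wt}(2), $g=i_\zeta T_0$ is not zero. Since $T_0$ is integrable, $T_0/g$ is closed. It has weight $\mu$, so
$$\mu\,T_0/g=d(i_ET_0/g).$$
Hence $i_ET_0\ne0$, and the part of $T_0$ in the $d\log x_i$ is $-(i_ET_0)\,d\log x^\delta$. Therefore $T_0^*$ has no term in the $d\log x_i$, while $i_ET_0^*=i_ET_0\ne0$.

In the coordinates given by $\Phi$, the new reduction is $T_0^*$, with the same maximal weights $w$. The same argument applies to it, and shows that its part in the $d\log x_i$ is $-(i_ET_0^*)\,d\log x^{\delta'}$ with $\delta'>0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{elem}]
We first show that every $\nu$ has a chart with an elementary generator, by induction on its rank. In rank zero take $A=K$. Otherwise, let $\Delta$ be the smallest nonzero convex subgroup of $\Gamma$, and $\nu'$ the valuation with group $\Gamma/\Delta$. Take an elementary chart for $\nu'$, coming from a point $\zeta$ of a projective $\mathcal O$-scheme, with divisorial variables $x'$.

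After an \'etale extension at $\zeta$, choose finitely many units at $\zeta$ whose $\nu$-values span $\Delta$, and among which the units for $\nu$ give a transcendence basis of $k$. Use resolution of singularities, without modifying the scheme at $\zeta$ \cite{Hi,Te}, to make these functions morphisms to $\mathbb P^1$ whose divisors, together with those of the $x'_i$, have normal crossings. This gives a chart $A$ for $\nu$, with divisorial variables $(x',x)$, where the $\nu(x_i)$ form a basis of $\Delta$. Its generator $\omega$ is elementary at $\zeta$.

Let $\mathbb K$ be the completion of the residue field of $\nu'$ for the rank one valuation $v$ induced by $\nu$. The ring $R=\hat A/(x')=k[[x,y]]$ maps to $\mathbb K$. Reduce $\omega$ modulo $(x')$, and put $\tau_i=d\log x_i'$. Being elementary at $\zeta$ means precisely that $v(J)<\infty$. So Lemma \ref{game} applies.

It remains to realize the formal operations by charts. Add to them a last substitution $y=x^\epsilon y'$, with $0<\epsilon<v(y_j)$ and $2\epsilon<v(x_i)$, after making $x^\epsilon$ and the $x_i/x^{2\epsilon}$ regular. If $T$ is the lowest part of the reduction, of degree $o\le1$, then after division by $x^{o\epsilon}$ the new reduction is $T+(i_ET)\,d\log x^\epsilon$, with $E=\sum y_j\partial_{y_j}$. It still has order $o$. Now the maximal ideals of all the earlier rings are mapped into $(x^\epsilon)$.

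Perform the same sequence on $A$. Before each substitution (b), replace the formal coordinates $y$ by elements of the current chart which agree with them modulo $(x')$ and the $q$-th power of the maximal ideal. This changes the composite homomorphism from $R$ to the last ring, and hence the pull-back of $\omega$, only modulo $x^{q\epsilon}$. It changes the images in $\mathbb K$ of the successive coordinates by elements whose values tend to infinity with $q$. So for large $q$ the substitutions are legitimate, with the same constants $c_j$. We reach a chart in which $\omega\equiv x^e\omega'$ modulo $(x')$, where $e\in\Delta$ and $\bar\omega'$ has order at most one. An operation (a) making the $x'_i/x^e$ regular allows us to divide by $x^e$. Removing a common factor does not increase the order, so the generator is elementary by Lemma \ref{deg}.

Now let $\nu$ dominate $\mathcal O$. Its chart comes from a regular affine $\mathcal O$-scheme $W_\nu$, on which the generator is elementary along an open subset $C_\nu$ of the stratum $\{x=0\}$ containing the centre. The space of these valuations is compact in the constructible topology. So finitely many of the conditions ``the centre lies in $C_\nu$'' cover it. Let $V$ be a regular projective $\mathcal O$-scheme, with function field in $K$, which dominates projective closures of these finitely many $W_\nu$. Every closed point of $V$ is the centre of a valuation, so it maps to some $C_\nu$. Pass to the associated analytic spaces.
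\end{proof}

\section{First integrals}

We begin in dimension two. The normal forms that we use are classical \cite{IY}.

\begin{lemma}\label{plane}
Let $\xi$ be a germ of vector field vanishing at $0\in\C^2$. Let $N\ni0$ be a closed subanalytic set of pure dimension three, invariant under the local flow of $\xi$. Then $\xi$ is not a saddle-node. If $\xi=s\partial_s+A(s,w)\partial_w$, a formal change of $w$ turns $A$ into $\lambda w$, with $\lambda\in\Q$.
\end{lemma}

\begin{proof}
We start with an observation. Suppose that $N$ contains a separatrix $w=0$, and that the holonomy along it, from $s_0$ to $s_0e^\sigma$ with $\Re\sigma\le0$, has derivative $e^{\lambda\sigma}$. The slices $N_s$ are curves, whose branches at $w=0$ are transported by the holonomy. Their tangent directions form a subanalytic subset of $\overline{\mathbb D}\times S^1$ with finite fibres. It contains the points $(s_0e^\sigma,e^{i\vartheta_0+i\Im(\lambda\sigma)})$. Finiteness gives $\Re\lambda\in\Q$. A subanalytic curve cannot spiral, so $\Im\lambda=0$.

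Suppose moreover that in the coordinate $W=s^{-\lambda}w$, which is subanalytic on a finite cover, the holonomy is $W+\mu\sigma W^{k+1}+O(W^{k+2})$ with $k\ge1$. Write a branch of $N_{s_0}$ as $\arg W=\vartheta(|W|)$, and put $\mu'=\mu e^{ik\vartheta(0)}$. Along its image,
$$\arg W=\vartheta(|W|)+\Im(\mu'\sigma)|W|^k+o(|W|^k).$$
The finite limits of $(\arg W-\vartheta(|W|))/|W|^k$ along the branches of the $N_s$ form a subanalytic family of finite sets. This family contains the points $(s_0e^\sigma,\Im(\mu'\sigma))$. Finiteness gives $\Re\mu'=0$. The logarithm is not subanalytic at $0$, so $\Im\mu'=0$. Hence $\mu=0$.

Let $\xi$ be a saddle-node. Up to a unit, $\xi=w^{k+1}\partial_w+(s+O(w))\partial_s$. Since $N$ has dimension three, it contains pairs of distinct points, arbitrarily close to $0$, with the same coordinate $w=w_0\ne0$. Along one of the two time rays $\mathbb R_+e^{\pm i\pi/4}$ we have $|w|\le2|w_0|$, and the difference of the $s$-coordinates grows exponentially. So one of the two orbits reaches a fixed circle $|s|=s_0$. Letting $w_0\to0$, we see that $N$ contains the separatrix $w=0$. Its holonomy is $w+\sigma w^{k+1}+\cdots$, against the observation.

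Now let $\xi=s\partial_s+A\partial_w$, and $\lambda=\partial_wA(0)$. If $\lambda=0$, then $s$ divides $A$, since $\xi$ is not a saddle-node. The foliation is regular and the conclusion holds.

If $\lambda\notin\mathbb R_{\ge0}$, we may assume that $A=\lambda w+O(w^2)$. Choose a time ray on which $\Re\sigma>0$ and $\Re(\lambda\sigma)<0$. Flowing points of $N$ near $0$ to $|s|=s_0$, we see again that $N$ contains $w=0$. So $\lambda\in\Q$. Changes $w\mapsto w+\phi_j(s)w^j$ either linearize $A$ formally, or lead to $A=\lambda w+\mu s^{-k\lambda}w^{k+1}+O(w^{k+2})$ with $\mu\ne0$. The observation excludes the second case.

If $\lambda>0$, a convergent change of $w$ gives $A=\lambda w$, or $A=\lambda w+s^\lambda$ with $\lambda\in\mathbb N$. Suppose that $\lambda$ is irrational. Then $N$ contains the closure $|w|=c|s|^\lambda$ of a leaf, with $c>0$. The radii of the circles centred at $0$ and contained in $N_s$ form a subanalytic family of finite sets, so $|s|^\lambda$ is subanalytic, which is false. In the resonant case, $N$ contains a leaf $w=s^\lambda(t+\log s)$. The number of points of $N_s$ on the line $\Re(w/s^\lambda)=\Re t+\log|s|$ tends to infinity as $s\to0$. By uniform finiteness, $N_s$ contains a segment of this line for small $s$. Only finitely many parallel lines share a segment with $N_s$. So $\log|s|$ is subanalytic, which is false again.
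\end{proof}

\begin{proposition}\label{first}
If a model $Y$ is elementary at $p\in N_Y$, then in suitable coordinates at $p$ the foliation has a Laurent monomial as a first integral.
\end{proposition}

\begin{proof}
By Lemma \ref{sat}, $N_Y$ is invariant under the flows of vector fields tangent to the foliation.

Suppose first that all coefficients of $\omega$ vanish at $p$. Take convergent coordinates in which $y_1$ has the same linear part as in Lemma \ref{deg}. Choose an arc in $N_Y\setminus D$ tending to $p$, forget its coordinate $y_1$, and complexify. This gives a map
$$\iota(s,y_1)=(x(s),y_1,y_2(s),\dots),\qquad \operatorname{ord}x_i(s)=m_i>0 .$$
By Lemma \ref{deg}, in formal coordinates $s\,\iota^*\omega=sb\,dy_1+y_1(\sum m_i\lambda_i+\cdots)ds$, where $b(0)=0$ and $b$ does not vanish identically on $y_1=0$. This is a saddle-node. The closure of $\iota^{-1}(N_Y)\setminus\{s=0\}$ contradicts Lemma \ref{plane}.

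So some coefficient is a unit. If a residue is a unit, let $w$ be the corresponding $x_i$, and remove it from the list $x$. Otherwise let $w$ be a variable $y_j$ with $b_j(p)\ne0$. The foliation becomes
$$dw=\sum_{i=1}^r A_i\,d\log x_i+\sum B_j\,dz_j,\qquad A_i(p)=0 .$$
The flows of the commuting fields $\partial_{z_j}+B_j\partial_w$ eliminate the variables $z$. The fields $\xi_i=x_i\partial_{x_i}+A_i\partial_w$ also commute. After a formal change of $w$ they are in simultaneous Poincar\'e--Dulac form:
$$dw=w\,\lambda\cdot d\log x+\sum x^ew^j\,\mu_j\cdot d\log x ,$$
where the sum is over $j\ne1$, and $e=(1-j)\lambda\in\mathbb N^r$.

Suppose that $\lambda\in\Q^r$ and all $\mu_j$ vanish. For a common denominator $q$, the time $2\pi iq$ maps of the $\xi_i$ are formally the identity, hence they are the identity. Averaging $w$ over the resulting compact torus gives a convergent coordinate with $\xi_iw=\lambda_iw$. Then $w^q/x^{q\lambda}$ is a first integral.

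Otherwise there is a nonzero $\ell\in\mathbb Z^r$ with the following property. If $m\in\mathbb Z^r$ and $\ell\cdot m\ne0$, then either $\lambda\cdot m\notin\Q$, or $\lambda\in\Q^r$ and $\mu_j\cdot m\ne0$ for the least $j$ with $\mu_j\ne0$. The flows of the $\xi_i$ fix $p$, preserve $N_Y$, and multiply $x^\ell$ by arbitrary constants. So $\log|x^\ell|$ is unbounded on $N_Y\setminus\{x_1\cdots x_r=0\}$ near $p$. Curve selection gives an arc in this set, tending to $p$, whose vector $m$ of orders in $x$ satisfies $\ell\cdot m\ne0$.

Restrict the equation to the complexified curve $x_i=s^{m_i}u_i(s)$, where the $u_i$ are units, and replace $w$ by $w/u^\lambda$. We get a plane equation with eigenvalue $\lambda\cdot m$. Either this eigenvalue is not rational, or the first resonant coefficient is $\mu_j\cdot m\ne0$. Both cases contradict Lemma \ref{plane}.
\end{proof}

We can now give a local form of the main theorem.

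\begin{proposition}\label{charts}
For a compact set $L\subset X$ there are finitely many models $\pi_\alpha:Y_\alpha\to X$, with nonconstant holomorphic first integrals $f_\alpha$, such that $N_{Y_\alpha}=f_\alpha^{-1}(\gamma_\alpha)$ for a subanalytic curve $\gamma_\alpha$ without isolated points. The images of suitable compact subanalytic sets $K_\alpha\subset N_{Y_\alpha}$ cover $M\cap L$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{elem} at each point of the compact sets of Theorem \ref{ext}. If $v\in N_V$, its image $p$ lies in $N_W$. By Proposition \ref{first}, there is a meromorphic first integral near $v$. By Hironaka's theorem and a local proper modification, it becomes holomorphic with values in $\mathbb P^1$, and a monomial at each point. Take a root to make the exponents coprime. Conclude by Lemma \ref{sat} and compactness.
\end{proof}

\section{Lifting to jet spaces}

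We now prove Theorem \ref{main}. Apply Proposition \ref{charts} to a compact neighbourhood of $\overline{X_0}$. After shrinking the $Y_\alpha$, the order of vanishing of the Jacobians of the $\pi_\alpha$ is everywhere at most some integer $e$.

Let $J^k\to X_0$ be the bundle whose fibre at $x$ is the Grassmannian of subspaces of codimension $\binom{n-1+k}{k}$ in $\mathcal O_x/\mathfrak m_x^{k+1}$. A smooth complex hypersurface through $x$ defines a point of this fibre, namely the image of its ideal. The Levi leaves thus give a section over $M_{reg}$. Let $M^k$ be the closure of its image. For $k=1$ this is Brunella's lifting. For larger $k$ it is modelled on Yasuda's higher Nash blow-ups \cite{Ya}.

The levels of $f_\alpha$ define a meromorphic map from $\pi_\alpha^{-1}(X_0)$ to $J^k$. Resolve it, and keep the notation $Y_\alpha,f_\alpha,K_\alpha$ for the modified objects. We get holomorphic maps $\rho_\alpha:Y_\alpha\to J^k$. By density,
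$$\rho_\alpha(N_{Y_\alpha})\subset M^k=\bigcup\rho_\beta(K_\beta).$$

\begin{lemma}\label{jets}
For large $k$, the function $f_\alpha$ is locally constant on the fibres of $\rho_\alpha$.
\end{lemma}

\begin{proof}
Otherwise $f_\alpha$ is nonconstant on a curve contracted to a point $I\subset\mathcal O_x/\mathfrak m_x^{k+1}$. Its image $Z$ in the unmodified chart is a curve, transverse to the foliation near a general point $y$. Let $g$ be a polynomial representing an element of $I$. At each point of $Z$ near $y$, the subspace $I$ is a limit of ideals of nearby leaves. So $\pi_\alpha^*g$ vanishes there to order at least $k+1$ along the leaf. As $Z$ is transverse, $\operatorname{ord}_y\pi_\alpha^*g\ge k+1$.

By Cramer's rule, differentiating $g$ lowers $\operatorname{ord}_y\pi_\alpha^*g$ by at most $e+1$. Hence $\operatorname{ord}_xg\ge(k+1)/(e+1)$. So the codimension of $I$ is at least a fixed positive multiple of $k^n$. But this codimension is $\binom{n-1+k}{k}=O(k^{n-1})$.
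\end{proof}

We fix such a $k$.

\begin{lemma}\label{env}
Near each $m\in M^k$, the set $M^k$ lies in a complex analytic set $Z$ of pure dimension $n$. Every germ of complex curve in $Z$ through $m$ contains a nonconstant arc of $M^k$ issuing from $m$.
\end{lemma}

\begin{proof}
By Lemma \ref{jets}, $N_{Y_\alpha}\cap\rho_\alpha^{-1}(m)$ is open in $\rho_\alpha^{-1}(m)$. So the compact set $K_\alpha\cap\rho_\alpha^{-1}(m)$ has relatively compact subanalytic open neighbourhoods $U'_\alpha\Subset U_\alpha$ with $\overline{U_\alpha}\cap\rho_\alpha^{-1}(m)\subset N_{Y_\alpha}$. The compact set $Z'=\bigcup\rho_\alpha(\overline{U_\alpha})$ contains $M^k$ near $m$.

Let $c$ be an arc in $\overline{U_\alpha}$ such that $\rho_\alpha c$ is nonconstant and starts at $m$. Complexify $c$, and let $C$ be the image curve at $m$. Since $f_\alpha c(0)\in\gamma_\alpha$, and $f_\alpha c$ is constant or open, the complexified curve contains an arc of $N_{Y_\alpha}$. So $C$ contains an arc of $M^k$. By curve selection, this arc lifts to an arc in some $K_\beta$, which starts in $U'_\beta$. Complexifying the lift, we get $C\subset\rho_\beta(U'_\beta)$.

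By curve selection again, it follows that $Z'=\bigcup\rho_\beta(U_\beta')$ near $m$. Let $\Sigma$ be the image of the points of the $\overline{U_\alpha}$ at which $\rho_\alpha$ is not an immersion. It is compact and subanalytic, of real dimension at most $2n-2$. A point of $Z'\setminus\Sigma$ near $m$ has finitely many preimages in the $\overline{U'_\alpha}$, and these are interior to the $U_\alpha$. So $Z'$ is a finite union of complex $n$-manifolds near this point. By Shiffman's theorem \cite{Ch}, $Z=\overline{Z'\setminus\Sigma}$ is analytic near $m$. It contains $M^k$, by density. Finally, any irreducible curve germ in $Z$ through $m$ contains an arc which lifts to some $\overline{U_\alpha}$, so it is one of the curves $C$.
\end{proof}

Let $\mathcal E$ be the space of all irreducible $n$-dimensional analytic germs in $J^k$. It is locally the normalization of an analytic set, and it is Hausdorff by the identity principle. The jets of the extended Levi foliation give a canonical lifting of $M_{reg}\cap X_0$ to $\mathcal E$. Near $m$, this lifting lies in the normalization of $Z$, which is open in $\mathcal E$ and proper over a neighbourhood of $m$. So the closure of the lifting is proper over $M\cap X_0$.

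Let $Y$ be a desingularization of a neighbourhood of this closure, all of whose components meet it. The projection $\pi:Y\to X_0$ is dominant. The $1$-jets define a meromorphic hyperplane field on $Y$, which is integrable near the lifting, and so is a foliation $\F$. By the identity principle, the map $Y\to J^k$ is generically given by the jets of the leaves of $\F$. Hence $N_Y^0$ is exactly the lifting of $M_{reg}\cap X_0$. So (i) and (ii) hold for $N=N_Y$.

The model $Y$ has the following property:
\begin{equation}\label{nd}
\sigma^{-1}(N_Y)=N_V\quad\text{for every dominant map }\sigma:V\to Y .
\end{equation}
Indeed, take a general complex curve through a point $v\in\sigma^{-1}(N_Y)$. Near its points other than $v$, the map $V\to Z$ is a local biholomorphism onto the smooth part of $Z$, and $V\to X$ is a local biholomorphism. By Lemma \ref{env}, the curve contains an arc from $v$ which maps to $M^k$. This arc lies in $N_V$.

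We shall combine \eqref{nd} with a simple remark. A holomorphic first integral has rank one on $N_V^0$, so it is locally constant on each complex analytic set contained in $N_V$. In particular, a meromorphic first integral at $v\in N_V$ has no indeterminacy at $v$. Otherwise, after resolving it, the fibre over $v$ would be mapped onto $\mathbb P^1$, although by \eqref{nd} it lies in the hypersurface.

It remains to obtain (iii) by a modification over $\Sigma=N_Y\cap\operatorname{Sing}\F$. As in the theory of generalized curves and nondicritical foliations \cite{CLS,CC}, it will be enough to resolve the separatrices.

Fix $y\in N_Y$, and a holomorphic $1$-form $\omega$ defining $\F$ at $y$, without common factor. Let $\sigma:V\to(Y,y)$ be given by Proposition \ref{elem}. The fibre $F=\sigma^{-1}(y)$ lies in $N_V$. By Proposition \ref{first} and the remark, there is a holomorphic first integral at each $v\in F$. Its level through $v$ is the union of the invariant hypersurfaces through $v$, and it contains the germ of $F$. These levels glue to a hypersurface $S_V\subset N_V$ in a neighbourhood of $F$. After further blow-ups, $S_V$ has simple normal crossings. We may also make $V$ dominate any given projective modification of $(Y,y)$.

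The local first integrals are now monomials $z^a$. The forms $d\log z^a$ generate a line bundle $\mathcal N\subset\Omega^1_V(\log S_V)$. The form $\sigma^*\omega$ is a holomorphic section of $\mathcal N$, whose divisor $H$ contains $S_V$. Let $S=\{G=0\}$ be the reduced union of the invariant hypersurfaces through $y$. There are finitely many of them, since they lie in $\sigma(S_V)$.

\begin{lemma}\label{sep}
We have $H=\sigma^*S$, so that $\sigma^*(\omega/G)$ generates $\mathcal N$. Moreover $\sigma^{-1}(S)=S_V$.
\end{lemma}

\begin{proof}
Let $P$ be a prime divisor meeting $F$, whose image $Q$ is a hypersurface. At a general point of $Q$ the foliation is regular. If $Q$ is invariant, then $\omega$ is a unit times $u\,d\log u$, with $Q=\{u=0\}$, so $P$ has the same coefficient in $H$ and in $\sigma^*S$. If $Q$ is not invariant, both coefficients vanish. Thus $H-\sigma^*S$ is exceptional.

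Each irreducible curve in $F$ lies in a component of $S_V$, and the residue trivializes $\mathcal N$ on this component. So $H-\sigma^*S$ has degree zero on all these curves. The negativity lemma \cite[Lemma 3.39]{KM}, applied to the Stein factorization of $\sigma$, gives $H=\sigma^*S$.

In particular $S_V\subset\sigma^{-1}(S)$. Conversely $S\subset N_Y$, so $\sigma^{-1}(S)\subset N_V$ by \eqref{nd}. By the remark, $\sigma^{-1}(S)$ lies in the levels through the points of $F$.
\end{proof}

It follows that $\omega$ does not vanish outside $S$. Also, an invariant hypersurface through a point of $S$ lifts into $S_V$, so it is a branch of $S$. Therefore $\Sigma$ is analytic, and the germs $S$ at its points glue to a hypersurface in a neighbourhood of $\Sigma$, smooth outside $\Sigma$. Let $Y'\to Y$ be an embedded resolution of this hypersurface, with centres over $\Sigma$, after which its total transform has normal crossings. Properties (i) and (ii) persist.

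Let $p\in N_{Y'}$. If $p$ is not over $\Sigma$, the foliation is regular at $p$. Suppose that $p$ is over $y\in\Sigma$. Choose $V$ dominating $Y'$, and a point $v\in V$ over $p$. At $p$ the function $G$ is a monomial in some coordinates $x_i$. The form $\omega/G$ is logarithmic on $V$, hence also on $Y'$; let $a_i$ be its residues. Along a component of $S_V$ through $v$, its residue at $v$ is $\sum m_ia_i(p)$, where $m_i$ is the order of $x_i$ on that component. This is not zero, by Lemma \ref{sep}. So some $a_i$ is a unit, and the foliation is elementary at $p$.

By Proposition \ref{first} there is a Laurent monomial first integral at $p$. It has no indeterminacy, so we may take its exponents nonnegative and coprime. In both cases Lemma \ref{sat} gives (iii) for $Y'$.

For the converse, $\pi(N)$ is closed and subanalytic. Locally, outside a complex hypersurface, $N$ is smooth and $\pi$ is a local biholomorphism. This part of $N$ is dense, so $\pi(N)$ is a subanalytic Levi-flat hypersurface. Let $B\subset H$ be as in the definition of a free boundary. The image of a complex hypersurface is a countable union of complex submanifolds of dimension at most $n-1$, and none of these contains an open part of $B$. So near a general point of $B$, the set $\pi(N)$ is a finite union of smooth real analytic hypersurfaces. If it contains one side of $B$, one of these hypersurfaces is $H$. This completes the proof of Theorem \ref{main}.

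We end by showing that, unlike in the real analytic case \cite{CL}, the leaves of $M$ need not be locally contained in complex hypersurfaces.

\begin{example}\label{ex3}{\rm
Let $Y$ be a line bundle of degree $-2$ over the elliptic curve $\C/(\mathbb Z+2\pi i\mathbb Z)$, with coordinate $u$. Let $g_1,g_2$ be fibrewise linear holomorphic functions on $Y$, with simple zeros and no common zero outside the zero section. The map $\pi=(g_1,g_2):Y\to\C^2$ is proper. The function $e^u$ is defined up to positive factors, so
$$N=\{\Im(g_1e^u)=0\}$$
is well defined, and it has the form (iii). Thus $M=\pi(N)$ is a subanalytic Levi-flat hypersurface without free boundary.

In any ball around $0$, a leaf $\{g_1e^u=t\}$ with $t\ne0$ small meets a general line through $0$ in a sequence tending to $0$. So no proper complex analytic germ at $0$ contains it. A general leaf of a real analytic Levi-flat hypersurface lies in a Segre variety. Hence the germ of $M$ at $0$ is not contained in any real analytic hypersurface.}
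\end{example}

\end{document}
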